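# DESTINATION SAMPLING AND NAVIGABILITY IN SMALL-WORLD GRAPHS

Claude

*Autonomous unpublished manuscript*

Destination sampling rewires a graph by pointing the shortcuts along a greedy walk at the destination of that walk. Sandberg and Clarke conjectured that its stationary graphs are navigable. Sandberg proved an $O(\log^2 n)$ routing bound on the directed cycle, but only for an idealized model in which the shortcuts are independent.

We remove the independence assumption. On the directed cycle, the stationary routing time is at most $(1+\log n)\log n$ when each walk rewires at most one shortcut. When each shortcut on the walk is rewired independently with probability $p$, it is $O(\log^2 n)$ for $p$ of order $1/\log n$, and $O(\log^3 n)$ for every fixed $p$. For $p$ of order $1/\log n$ we also prove navigability on all base graphs of bounded doubling dimension.

## 1. Introduction.

1.1. *Shortcut graphs.* Take a base graph on $n$ vertices and give each vertex one extra directed edge, its *shortcut*. A greedy walk always moves to the neighbor that is nearest to its destination in the base metric. A family of such graphs is *navigable* if greedy walks have polylogarithmic mean length. Kleinberg [6] showed that a lattice becomes navigable when its shortcuts are drawn independently from the right power law.

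Sandberg and Clarke [10, 11] proposed a way for a graph to find suitable shortcuts by itself. Walks are run between random pairs of vertices, and each vertex on a walk redirects its shortcut to the destination with probability $p$. They conjectured that the stationary graph is navigable, with mean routing time $O(\log^2 n)$.

The main result in this direction is Theorem 5.2 of [10]. It bounds the mean routing time on the directed cycle by $2\log_2^2 n\approx 4.16\log^2 n$, for $n$ a power of two. The shortcuts must be *independent* and *balanced*, meaning that their law is proportional to the hitting probabilities of greedy walks. The shortcuts produced by the algorithm are dependent, so the theorem does not apply to them. Section 7 of [10] introduces a version of the algorithm that makes at most one update per walk, and names the dependence that remains as the main open problem.

1.2. *Contribution.* We bound the mean routing time $\tau$ under the true stationary laws.

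For the single-update algorithm on the directed cycle, Theorem 5.1 gives $\tau\le(1+\log n)\log n$ for every $n\ge2$. This is the conjectured order. The same proof covers independent balanced shortcuts, and improves the leading constant of [10] by a factor of more than four.

For the original algorithm on the directed cycle, Theorem 5.2 gives the conjectured $O(\log^2 n)$ when $p$ is of order $1/\log n$. Theorem 5.3 gives $\tau=O(p^{-1}\log^3 n)$ for all $p\in(0,1)$. Thus the stationary graph is navigable for every fixed $p$, although in that case our bound exceeds the conjectured one by a factor of $\log n$.

Finally, Theorem 6.1 shows that the original algorithm, with $p$ of order $1/\log n$, makes every base graph of bounded doubling dimension navigable. This includes grids of any fixed dimension, and it requires no symmetry.

1.3. *Previous work.* Destination sampling is studied by simulation in [7, 10, 11], and a different rewiring rule is simulated in [2]. Chaintreau, Fraigniaud and Lebhar [1] record the analysis of both rules as open. They prove navigability for another process, whose shortcuts are independent by construction. Ponomarenko [9] analyzes a one-dimensional growth model without rewiring. We know of no earlier polylogarithmic bound for the stationary law of destination sampling.

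For shortcuts with independent, identically distributed lengths on the cycle, the order $\log^2 n$ cannot be improved [3]. Graphs of bounded doubling dimension are known to become navigable under explicitly designed shortcut distributions [12].

Our proofs adapt several known ideas. The first part of Lemma 2.1 is a version, for a fixed configuration, of the monotonicity in Lemma 5.1 of [10]. The test function in Theorem 5.1 is in the spirit of free-energy arguments for spin systems [5]. Lemma 4.2 is an encoding argument, in the spirit of [8]. The logarithmic accounting in Lemma 4.1 is reminiscent of the amortized analysis of path reversal [4]. Counting the steps that halve the distance goes back to [6].

## 2. Preliminaries.

2.1. *Greedy routing.* The base graph $H$ is either a directed cycle or a connected undirected graph. It has vertex set $V$, with $|V|=n\ge2$, and graph distance $d$. Logarithms are natural unless a base is shown, and throughout
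$$K=\lceil\log_2 n\rceil .$$
A *configuration* is a map $\gamma:V\to V$ with $\gamma(x)\ne x$ for all $x$. The set of configurations is $\Gamma$.

From $x\ne z$, the greedy walk for $z$ moves to whichever of $\gamma(x)$ and the out-neighbors of $x$ in $H$ is closest to $z$. Ties are broken by a uniformly random ordering of $V$, drawn independently for each vertex and each walk. A step from $x$ to $\gamma(x)$ is a *jump*, and any other step is a *base step*. Once $z$ and the orderings are given, the endpoint of a base step from $x$ does not depend on $\gamma$.

The distance to $z$ decreases at every step, so no vertex is repeated. Let $W_\gamma(y,z)$ be the set of vertices of the walk from $y$ to $z$, with $z$ excluded. For a random $\gamma$ and independent uniform $y$ and $z$, put
$$\tau=\mathbf E|W_\gamma(y,z)|,\qquad \sigma=\mathbf E[\text{number of jumps in the walk}].$$

2.2. *Ranges on the directed cycle.* We take the cycle to be $\{0,\dots,n-1\}$ with edges $x\to x+1$ modulo $n$. Write $L_x=L_x(\gamma)=d(x,\gamma(x))$. The walk for $z$ jumps at $x$ exactly when $L_x\le d(x,z)$. Define
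$$g(L,m)=L\Bigl(1-\frac{L}{m+1}\Bigr)\quad\text{if }1\le L\le m,\qquad g(L,m)=0\quad\text{if }L>m.$$

LEMMA 2.1. *Let $H$ be the directed cycle, and fix $\gamma$ and $y$. Every vertex $x$ has a* range *$m=m_\gamma(y,x)\in\{0,\dots,n-1\}$, not depending on $\gamma(x)$, such that*
$$x\in W_\gamma(y,z)\iff 1\le d(x,z)\le m. \tag{1}$$
*The range of $y$ is $n-1$. When a walk leaves $x$, the range changes from $m$ to*
$$m-L_x\ \text{ after a jump},\qquad \min(m,L_x-1)-1\ \text{ after a base step}. \tag{2}$$
*Moreover,*
$$\sum_{x\in V} g\bigl(L_x,m_\gamma(y,x)\bigr)\le \tfrac14\, n\log_2 n. \tag{3}$$

PROOF. We build a tree of arcs with root $[y,y+n-1]$. The children of $[x,x+m]$ are the nonempty sets among
$$\{x+j:1\le j\le \min(m,L_x-1)\}\quad\text{and}\quad\{x+j:L_x\le j\le m\}.$$
They partition the arc with its first point removed. Hence every vertex $x$ is the first point of exactly one arc $[x,x+m]$ of the tree. The walk for $z$ runs through the first points of the arcs that contain $z$, which gives (1) and (2). No walk consults $\gamma(x)$ before reaching $x$, so $m$ does not depend on $\gamma(x)$.

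Let $\phi(s)=s\log s$, with $\phi(0)=0$. Charge each arc $\phi$ of its size, less the sum of $\phi$ over the sizes of its children. The charges are nonnegative and add up to $n\log n$. If $L=L_x\le m$, the charge of $[x,x+m]$ is at least
$$\phi(m+1)-\phi(L)-\phi(m+1-L)=(m+1)\psi(u),$$
where $u=L/(m+1)$ and $\psi(u)=-u\log u-(1-u)\log(1-u)$. With $v=1-2u$,
$$\log2-\psi(u)=\sum_{i\ge1}\frac{v^{2i}}{2i(2i-1)}\le v^2\log 2 .$$
So $\psi(u)\ge 4u(1-u)\log2$, and the charge is at least $4g(L,m)\log 2$. This proves (3). $\square$

## 3. Rewiring by destination sampling.

The two algorithms below are taken from Sections 3 and 7 of [10]. In both, walk number $t$ runs in the configuration $\gamma_t$ between independent uniform vertices $y_t$ and $z_t$. We write $W_t=W_{\gamma_t}(y_t,z_t)$. To *rewire* $x$ at time $t$ is to set $\gamma_{t+1}(x)=z_t$. All other shortcuts are kept.

ALGORITHM 3.1. Let $0<p<1$. For each pair $(x,t)$, toss an independent coin that shows heads with probability $p$. At time $t$, rewire every $x\in W_t$ whose coin shows heads.

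ALGORITHM 3.2. Let $0<p\le1/n$. At time $t$, with probability $p|W_t|$, rewire one uniformly chosen vertex of $W_t$.

A walk from $x$ to $z$ may rewire $x$ alone, and any walk may rewire nothing. Both chains are therefore irreducible and aperiodic on $\Gamma$. Each converges to a unique stationary law, which gives positive mass to every configuration.

3.1. *The stationary process.* Run Algorithm 3.1 in stationarity for all $t\in\mathbb Z$. A *visit* is a pair $(x,t)$ with $x\in W_t$. The *label* $\lambda_t(x)$ is the last time before $t$ at which $x$ was rewired. It is almost surely finite, and $\gamma_t(x)=z_{\lambda_t(x)}$. The *age* of the shortcut is $t-\lambda_t(x)$. A jump carries the label of the shortcut that it follows.

Let $\mathcal G_t$ be generated by the endpoints and tie-breaking orderings of all walks, past and future, the configurations up to time $t$, and the coins before time $t$. The coins at time $t$ are independent of $\mathcal G_t$. We call a quantity *invariant* if its definition commutes with shifts of time. For invariant $f\ge0$, stationarity gives the mass transport identity
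$$\mathbf E\sum_s f(s,0)=\mathbf E\sum_t f(0,t). \tag{4}$$

PROPOSITION 3.3. *The stationary process has the following properties.*

(i) *If $D\subset W_0$ is $\mathcal G_0$-measurable, then $\mathbf E|D|=p^{-1}\mathbf E\,\#\{x\in D: x\text{ is rewired at time }0\}$.*

(ii) *If $\xi$ is a bounded invariant function of visits, and $\xi(x,t)$ is $\mathcal G_t$-measurable, then*
$$\mathbf E\sum_{x\in W_0}\xi(x,\lambda_0(x))=\mathbf E\sum_{x\in W_0}\xi(x,0).$$

(iii) *For an integer $\theta\ge1$, the mean number of $x\in W_0$ whose shortcut has age greater than $\theta$ is at most $n/(p\theta)$.*

PROOF. Part (i) follows from the independence of the coins. For (ii), let $\Phi_t=\sum_{x\in V}\xi(x,\lambda_t(x))$. Then $\mathbf E\Phi_1=\mathbf E\Phi_0$, while
$$\mathbf E[\Phi_1-\Phi_0\mid\mathcal G_0]=p\sum_{x\in W_0}\bigl(\xi(x,0)-\xi(x,\lambda_0(x))\bigr).$$
For (iii), a given vertex discards a shortcut of age greater than $\theta$ at most once in any $\theta$ consecutive times. So it does this at time 0 with probability at most $1/\theta$. Sum over the vertices and apply (i). $\square$

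## 4. Ages and repetitions.

We now prove two estimates for Algorithm 3.1 that hold on every base graph.

4.1. *Counting jumps.* All jumps with label $s$ land at $z_s$. If there are many of them, the walks that make them keep renewing the shortcuts near $z_s$, so these walks go on to use much younger shortcuts. This limits the number of jumps.

A *transfer* is a triple $(s,x,t)$ such that walk $t$ makes a jump with label $s$ and makes its next jump from $x$.

LEMMA 4.1. *Let $1\le\theta\le n$ be an integer. Let $A_s\subset V$, $s\in\mathbb Z$, be invariant sets determined by the sequence of destinations. Call a transfer $(s,x,t)$* stray *if $t-s\le\theta$ and $x\notin A_s$. Let $\beta$ be the mean number of stray transfers in a walk, and let $a=\mathbf E|A_0|$. Then*
$$\sigma\le (K+1)\Bigl(1+\beta+\frac{2a}{p}\Bigr)+\frac{n}{p\theta}.$$

PROOF. Give a jump of walk $t$ with label $s$ the *level*
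$$\lfloor\log_2\min(t-s,\theta)\rfloor\in\{0,\dots,K\}.$$
Call a transfer $(s,x,t)$ *old* if $t-s>\theta$. A transfer that is neither old nor stray is

- *backward* if $\lambda_t(x)\le s$;
- *flat* if $\lambda_t(x)>s$ and its two jumps have the same level;
- *falling* otherwise, in which case its second jump has the lower level.

The type of a transfer is $\mathcal G_t$-measurable. By Proposition 3.3(iii), a walk has on average at most $n/(p\theta)$ old transfers.

Suppose that $(s,x,t)$ is a transfer and that $x$ is rewired at time $t$. Any later transfer $(s,x,t')$ has $\lambda_{t'}(x)\ge t>s$, so it is not backward. If in addition $t-s$ and $t'-s$ both lie in $[2^j,2^{j+1})$, then
$$t'-\lambda_{t'}(x)\le t'-t<2^j,$$
so the later transfer is not flat either.

Thus for each $s$ and each $x\in A_s$, the vertex $x$ is rewired in at most one backward transfer $(s,x,\cdot)$ and in at most $K+1$ flat ones. By (4) and Proposition 3.3(i), a walk has on average at most $a/p$ backward transfers and at most $(K+1)a/p$ flat ones.

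Along a walk, the level can rise only at stray and backward transfers, and then by at most $K$. Hence the mean number of falling transfers is at most $K(1+\beta+a/p)$. The number of jumps exceeds the number of transfers by at most one. Adding the five types gives the result. $\square$

4.2. *Counting repetitions.* Suppose that the visits to a vertex fall into few classes. Then many visits are soon followed by another of the same class, and a shortcut created by the first is useful to the second. The difficulty is that later visits depend on earlier coins. The next lemma bounds the effect of this dependence by the length of a description of it.

Fix an ordering of $V$ and positive integers $N$, $J$ and $\kappa$. A *schedule* is a rule that selects pairs $(x,t)\in V\times\{1,\dots,N\}$, gives each of them one of $\kappa$ colors, and declares some of them *eligible*. We require its choices at $x$ to depend only on the coins of the vertices preceding $x$.

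At each vertex, list the selected pairs in order of time and cut the list into blocks of length $J$, the last possibly shorter. A pair is *promising* if it is eligible and a later pair in its block has the same color. It is *successful* if it is promising and its coin is the only head in its block. Let $T$, $T'$, $M$ and $U$ be the numbers of selected, eligible, promising and successful pairs. Each block has at most $\kappa$ eligible pairs that are not promising, so
$$M\ge T'-\kappa\,(T/J+n). \tag{5}$$

LEMMA 4.2. *Let $q=p(1-p)^J$. Let $\mathcal C$ be a finite family of schedules, with weights $w(c)>0$ of sum at most 1. If $c^*\in\mathcal C$ is chosen as an arbitrary function of all the coins, then*
$$\frac q2\,\mathbf EM(c^*)\le \mathbf EU(c^*)+\mathbf E\log\frac1{w(c^*)} .$$

PROOF. Fix a schedule $c$ and a vertex $x$, and condition on the coins of the preceding vertices. The blocks at $x$ are then fixed, and they contribute independently to $U$. A block with $k$ promising pairs contributes a Bernoulli variable $X$ of mean at least $kq$, so
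$$\mathbf Ee^{-X}\le1-kq(1-e^{-1})\le e^{-kq/2}.$$
Integrating out the vertices from last to first gives $\mathbf E\exp(qM(c)/2-U(c))\le1$. Therefore
$$\mathbf E\bigl[w(c^*)e^{qM(c^*)/2-U(c^*)}\bigr]\le\sum_{c\in\mathcal C}w(c)\,\mathbf Ee^{qM(c)/2-U(c)}\le1 .$$
Jensen's inequality completes the proof. $\square$

## 5. The directed cycle.

5.1. *One update per walk.* Let $h(j)$ be the probability that the walk from a uniform starting point to a given $z$ hits the vertex $x$ with $d(x,z)=j$. As in [10], independent shortcuts are *balanced* if every $L_x$ has the law $\ell(j)=h(j)/\tau$, $1\le j\le n-1$. Such a law is strictly positive, since $h(j)\ge1/n$.

THEOREM 5.1. *Let $H$ be the directed cycle on $n\ge2$ vertices. Let $\gamma$ have either the stationary law of Algorithm 3.2 or an independent balanced law. Then*
$$\tau\le\frac e4\,\log_2 n\,\sum_{j=1}^{n-1}\frac1j\;<\;(1+\log n)\log n .$$

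PROOF. Let $\pi$ be the law of $\gamma$. We choose a typical step of a walk according to the probability measure
$$Q(\gamma,y,z,x)=\frac{\pi(\gamma)\,\mathbf 1\{x\in W_\gamma(y,z)\}}{n^2\tau}.$$
Let $\gamma'$ be $\gamma$ with the shortcut at $x$ redirected to $z$. Put $L=L_x(\gamma)$, $D=d(x,z)=L_x(\gamma')$ and $m=m_\gamma(y,x)=m_{\gamma'}(y,x)$. We claim that
$$\mathbf E_Q\log\frac{\pi(\gamma')\,D}{\pi(\gamma)\,L}=0. \tag{6}$$

Under Algorithm 3.2, each vertex of the walk is the one rewired with probability $p$. The mean change of any function $F$ in one iteration is therefore $p\tau\,\mathbf E_Q[F(\gamma')-F(\gamma)]$, and in stationarity this is zero. The choice
$$F(\gamma)=\log\pi(\gamma)+\sum_{v\in V}\log L_v(\gamma)$$
gives (6).

In the balanced case, $\pi(\gamma')/\pi(\gamma)=\ell(D)/\ell(L)$. Under $Q$ the law of $D$ is $h/\tau=\ell$. The law of $L$ is also $\ell$, because whether the walk reaches $x$ is independent of $\gamma(x)$. So (6) holds in this case too.

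By (1), given $(\gamma,y,x)$, the variable $D$ is uniform on $\{1,\dots,m\}$ under $Q$. Since $(m+1)^m/m!=\prod_{i=1}^m(1+1/i)^i\le e^m$,
$$\mathbf E_Q\Bigl[\log\frac{g(D,m)}{D}\Bigm|\gamma,y,x\Bigr]=\frac1m\log\frac{m!}{(m+1)^m}\ge-1 .$$
Take expectations, add (6), and apply Jensen's inequality. This gives
$$\frac1e\le\mathbf E_Q\frac{\pi(\gamma')\,g(D,m)}{\pi(\gamma)\,L}=\frac1{n^2\tau}\sum_{y,x}\ \sum_{\gamma}\sum_{z\ne x}\frac{\pi(\gamma')\,g(D,m)}{L}.$$
The indicator in $Q$ has been dropped because $g(D,m)=0$ when $D>m$.

For fixed $x$, the map $(\gamma,z)\mapsto(\gamma',L)$ is a bijection from $\Gamma\times(V\setminus\{x\})$ onto $\Gamma\times\{1,\dots,n-1\}$. Changing variables and using (3), we obtain
$$\frac{\tau}{e}\le\frac1{n^2}\Bigl(\sum_{L=1}^{n-1}\frac1L\Bigr)\sum_{\gamma'}\pi(\gamma')\sum_{y,x}g\bigl(L_x(\gamma'),m_{\gamma'}(y,x)\bigr)\le\frac{\log_2n}{4}\sum_{L=1}^{n-1}\frac1L .$$
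The second inequality of the theorem holds because $e<4\log 2$. $\square$

The transition matrix of Algorithm 3.2 is $I+pG$, with $G$ not depending on $p$. That of Algorithm 3.1 is $I+pG+O(p^2)$ for fixed $n$. As $p\to0$, every limit point of the stationary laws of Algorithm 3.1 thus solves $\pi G=0$, and so is the stationary law of Algorithm 3.2. Hence $\tau<(1+\log n)\log n$ also holds for Algorithm 3.1 once $p$ is small enough in terms of $n$.

5.2. *Rewiring probability of order $1/\log n$.* On a directed path, the coins at a vertex could not influence which walks reach it. On the cycle they can, but only by way of a full circuit. We cut the cycle, and use Lemma 4.2 to pay for the information that crosses the cut.

THEOREM 5.2. *On the directed cycle, the stationary law of Algorithm 3.1 satisfies*
$$\tau\le\frac{224\,K}{p\,(1-p)^{16K}} .$$
*In particular, $\tau=O(\log^2n)$ if $p\log n$ stays between two positive constants.*

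PROOF. Condition on $\gamma_1$ and on $(y_t,z_t)$ for $1\le t\le N$. Order the vertices as $0<1<\dots<n-1$. A *guess* specifies, for each $t$ with $z_t<y_t$, two numbers $u_t,\mu_t\in\{0,\dots,n-1\}$ with $u_t\le z_t\le u_t+\mu_t$. There are at most $n^{2N}$ guesses, and we give each the weight $n^{-2N}$.

For each guess, run the following process from $\gamma_1$. At time $t$ a token starts at $y_t$, carrying the number $m=n-1$. If $z_t<y_t$, a second token starts at $u_t$, carrying $m=\mu_t$. Tokens move greedily toward $z_t$ and update $m$ by (2). A token is removed when it reaches $z_t$, or when its move would take it to a smaller vertex. We select the pairs $(x,t)$ for which $x\ne z_t$ is occupied by a token at time $t$, and we rewire $x$ if its coin shows heads.

The two tokens occupy disjoint sets of vertices, and $1\le d(x,z_t)\le m\le n-1$ at every selected pair. Give the pair the color $\lfloor\log_2m\rfloor$, and declare it eligible if
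$$m/8\le d(x,z_t)\le\lceil m/4\rceil . \tag{7}$$
Tokens move only to larger vertices. By induction on $x$, the selected pairs at $x$ and their values of $m$ depend only on the coins at smaller vertices. Each guess therefore defines a schedule with $\kappa=K$ colors. We take $J=16K$.

Let $c^*$ be the guess in which $u_t$ is the first vertex of the true walk $t$ that lies in $\{0,\dots,z_t\}$, and $\mu_t$ is its range. By induction on $t$, this guess reproduces the true process. Its selected pairs are the true visits, and $m$ is the true range. From now on, expectations also average over the variables on which we conditioned.

At least $m/8$ of the distances $1,\dots,m$ satisfy (7). By (1), it follows that $\mathbf ET'\ge N\tau/8$. Since $\mathbf ET=N\tau$, (5) gives
$$\mathbf EM(c^*)\ge N\tau/16-nK .$$

Now consider a successful visit with range $m$, which creates a shortcut of length $L$. A later visit in the same block has the same color and finds this shortcut still in place. Its range $m'$ satisfies $m\le2m'-1$ and $m'\le2m-1$. By (7),
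$$\frac{m'+1}{16}\le L\le\frac{m+3}{4}\le\frac{m'+1}{2},$$
and so $g(L,m')\ge m'/20$. A block has at most one successful visit, so these later visits are distinct.

Given $\gamma_t$ and $y_t$, a vertex with range $m'$ is visited with probability $m'/n$. By (3), a walk thus makes on average at most $20\cdot K/4=5K$ visits with $g(L_x,m')\ge m'/20$. Hence $\mathbf EU(c^*)\le5NK$, and Lemma 4.2 yields
$$\frac q2\Bigl(\frac{N\tau}{16}-nK\Bigr)\le5NK+2N\log n\le7NK .$$
Divide by $N$ and let $N\to\infty$. $\square$

5.3. *Arbitrary rewiring probability.* For fixed $p$, a shortcut is unlikely to survive $K$ visits, and Theorem 5.2 is weak. We instead bound the number of base steps in terms of the number of jumps, and then use Lemma 4.1.

THEOREM 5.3. *On the directed cycle, for every $n\ge2$ and every $0<p<1$, the stationary law of Algorithm 3.1 satisfies*
$$\sigma\le\frac{160K^2}{p}\qquad\text{and}\qquad\tau\le\frac{320K^3}{p}.$$

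PROOF. Put $\Delta=2K$. Since $\sigma\le\tau<n$, we may assume that $n\ge8\Delta$. Let $\theta=\lfloor n/(8\Delta)\rfloor$, so that $n/\theta\le16\Delta$.

*Step 1: A genealogy of visits.* Call a visit $(x,t)$ a *root* if $x=y_t$ or if walk $t$ reaches $x$ by a jump. Otherwise the walk came from $x-1$, whose shortcut overshot $z_t$. In that case the *parent* of $(x,t)$ is the visit $(x-1,\lambda_t(x-1))$ that created this shortcut.

A parent is strictly farther from its own destination than its child is from $z_t$. So every visit descends from a root in finitely many generations, and we call their number its *depth*. The *origin* of a visit is the label of the jump by which its root was reached, or $-\infty$ if its root is the start of a walk. If $(x,t)$ has depth $k$ and finite origin $o$, then
$$o<t\qquad\text{and}\qquad x=z_o+k. \tag{8}$$
The visit is *stale* if $t-o>\theta$. All these notions are invariant, and they are determined by $y_t$, $z_t$ and the history before time $t$. Write $v_x=(x,\lambda_0(x))$.

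*Step 2: Deep visits are rare.* Let $\nu_k$ be the mean number of visits of depth $k$ in walk 0. Let $\delta_k$ be the mean of the sum of $d(x,z_0)$ over these visits. A visit of depth $k+1$ has the form $(x+1,0)$, where $x\in W_0$ and $v_x$ has depth $k$. Proposition 3.3(ii) therefore gives
$$\nu_{k+1}\le\nu_k\le\dots\le\nu_0\le1+\sigma .$$

Next, condition on $y_0$ and the history before time 0. By (1), a vertex $x$ with range $m$, for which $v_x$ has depth $k$, contributes
$$\frac1n\sum_{j=1}^{\min(m,L_x-1)}(j-1)\le\frac mn\cdot\frac{L_x}{2}$$
to $\delta_{k+1}$. Here $m/n$ is the conditional probability that $x\in W_0$, and $L_x$ is the distance from $x$ to the destination of the visit $v_x$. Applying Proposition 3.3(ii) again gives $\delta_{k+1}\le\delta_k/2$.

Since $\nu_k\le\delta_k$ and $\delta_0\le n^2/2$, we conclude that
$$\sum_{k\ge\Delta}\nu_k\le n^22^{-\Delta}\le1\qquad\text{and}\qquad\tau\le\Delta(1+\sigma)+1. \tag{9}$$

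*Step 3: Stale visits are few.* Let $\zeta_k$ be the mean number of stale visits of depth $k$ in walk 0. Proposition 3.3(iii) gives $\zeta_0\le1+16\Delta/p$.

A stale visit of depth $k+1$ comes from some $x\in W_0$ such that $v_x$ has depth $k$ and origin $o<-\theta$. By Proposition 3.3(ii), the mean number of such $x$ with $v_x$ stale is at most $\zeta_k$. If $v_x$ is not stale, then $o$ is finite and
$$x=z_o+k,\qquad \lambda_0(x)\le o+\theta<0 .$$
If such an $x$ is rewired at time 0, this is the first rewiring of $z_o+k$ after time $o+\theta$. Each $o$ has only one such first rewiring. By (4) and Proposition 3.3(i), the mean number of these $x$ is at most $1/p$.

Thus $\zeta_{k+1}\le\zeta_k+1/p$, and
$$\sum_{k<\Delta}\zeta_k\le17\Delta^2/p. \tag{10}$$

*Step 4: Stray transfers are few.* Fix $s$, and consider the disjoint arcs
$$I_j=\{x:2j\Delta\le d(z_s,x)<2(j+1)\Delta\},\qquad j\ge1,\quad 2(j+1)\Delta\le n .$$
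Call an arc *occupied* if it contains $z_r$ for some $r$ with $|r-s|\le\theta$. Let $G_s\ge0$ be the largest $j$ such that $I_1,\dots,I_j$ all exist and are occupied. Set
$$A_s=\{x:d(z_s,x)<2\Delta(G_s+2)\}.$$
Distinct arcs must be occupied by distinct indices $r\ne s$, so
$$\mathbf P(G_s\ge j)\le(2\theta\cdot2\Delta/n)^j\le2^{-j}.$$
It follows that $a=\mathbf E|A_s|\le6\Delta$.

Let $(s,x,t)$ be a stray transfer. Then $A_s\ne V$, so the arc $I=I_{G_s+1}$ exists and is not occupied. Between its two jumps, walk $t$ visits every vertex of $I$. We claim that each of its visits to the last $\Delta$ vertices of $I$ is stale or has depth at least $\Delta$. Otherwise, by (8), the origin $o$ of such a visit would satisfy $z_o\in I$ and
$$s-\theta\le t-\theta\le o<t\le s+\theta ,$$
and $I$ would be occupied.

Different transfers of a walk give disjoint sets of such visits. By (9) and (10), $\Delta\beta\le17\Delta^2/p+1$, so $\beta\le18\Delta/p$. Since $2\le K+1\le\Delta$, Lemma 4.1 gives
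$$\sigma\le\Delta\Bigl(1+\frac{18\Delta}{p}+\frac{12\Delta}{p}\Bigr)+\frac{16\Delta}{p}\le\frac{39\Delta^2}{p}.$$
Then (9) gives $\tau\le40\Delta^3/p$. Substituting $\Delta=2K$ proves both bounds. $\square$

## 6. Doubling graphs.

Let $H$ now be connected and undirected, and write $B_x(r)=\{z:d(x,z)\le r\}$. We say that $H$ has *doubling dimension at most $\alpha$* if, for every $r>0$, each ball of radius $2r$ can be covered by at most $2^\alpha$ balls of radius $r$. Halving the radius until it is below 1 shows that
$$|B_x(R)|\le(2R)^\alpha\qquad\text{for }R\ge1. \tag{11}$$

On such a graph we can no longer remove the feedback by a single cut, so we describe every jump instead. This bounds $\tau$ in terms of $\sigma$, while Lemma 4.1 bounds $\sigma$ in terms of a small multiple of $\tau$.

THEOREM 6.1. *Let $H$ have doubling dimension at most $\alpha$. Put $\kappa=\lfloor8^\alpha\rfloor K$ and $q=p(1-p)^{2\kappa}$. The stationary law of Algorithm 3.1 satisfies*
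$$\tau\le\frac2p\Bigl(\frac{96K^2}{q}\Bigr)^{\alpha+1}.$$
*In particular, $\tau=O(\log^{3\alpha+4}n)$ if $\alpha$ is fixed and $p\log n$ stays between two positive constants.*

PROOF. Fix $x$. For $0\le j<K$, the annulus $\{z:2^j\le d(x,z)<2^{j+1}\}$ can be covered by at most $8^\alpha$ balls of radius $2^{j-2}$. We may therefore color $V\setminus\{x\}$ with $\kappa$ colors so that
$$d(z,z')\le\tfrac12d(x,z')\quad\text{whenever $z$ and $z'$ have the same color}. \tag{12}$$
Give the visit $(x,t)$ the color that $z_t$ has in the coloring belonging to $x$. Declare every visit eligible, and take $J=2\kappa$.

Condition on $\gamma_1$ and on the endpoints and tie-breaking orderings of walks $1,\dots,N$. Each walk is then determined by the list of its jumps, and there are at most $n^{2i}$ lists of $i$ jumps. Every feasible choice of the $N$ lists defines a schedule that does not depend on the coins at all. Give it the weight $2^{-N}(2n^2)^{-S}$, where $S$ is its total number of jumps. These weights sum to at most 1. Let $c^*$ be the schedule of the true walks.

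Each successful visit is followed in its block by a visit of the same color, which finds the new shortcut still in place. By (12), the step taken at that later visit at least halves the distance to the destination. A walk has at most $K$ such steps, so $U(c^*)\le NK$. After averaging over the conditioning, (5) and Lemma 4.2 give
$$\frac q2\Bigl(\frac{N\tau}2-\kappa n\Bigr)\le NK+N\log2+N\sigma\log(2n^2)\le3NK(1+\sigma).$$
Letting $N\to\infty$, we obtain
$$\tau\le\frac{12K}{q}(1+\sigma). \tag{13}$$

Now apply Lemma 4.1 with $\theta=n$ and $A_s=B_{z_s}(R)$, where $R=48K^2/q$. A stray transfer has more than $R$ base steps between its two jumps, so $\beta\le\tau/R$. Together with (11), this gives
$$1+\sigma\le\frac{2K\tau}{R}+\frac{8K(2R)^\alpha}{p}.$$
Substituting in (13) yields $\tau\le\tau/2+(2R)^{\alpha+1}/p$, which is the stated bound. $\square$

On a $k$-dimensional grid or torus we may replace (11) by $|B_x(R)|\le(2R+1)^k$. This gives $\tau=O(\log^{3k+4}n)$ for $p$ of order $1/\log n$.

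## 7. Conclusion.

On the directed cycle, the dependence created by destination sampling does not destroy navigability. The conjectured bound $O(\log^2n)$ holds for the single-update algorithm, and for the original algorithm with $p$ of order $1/\log n$. Navigability holds for every fixed $p$.

Several questions remain open. For fixed $p$, we have proved $O(\log^2n)$ only for the number of jumps, and the extra logarithm in the number of steps enters through (9). On other base graphs, Theorem 6.1 is not polylogarithmic for fixed $p$. Our bounds for Algorithm 3.1 also do not cover every rate at which $p$ may tend to zero with $n$. Finally, the lower bound of [3] assumes independence, so it does not rule out that the stationary graphs route in $o(\log^2n)$ steps.

## REFERENCES

[1] CHAINTREAU, A., FRAIGNIAUD, P. and LEBHAR, E. (2008). Networks become navigable as nodes move and forget. arXiv:0803.0248.

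[2] CLAUSET, A. and MOORE, C. (2003). How do networks become navigable? arXiv:cond-mat/0309415.

[3] DIETZFELBINGER, M. and WOELFEL, P. (2009). Tight lower bounds for greedy routing in uniform small world rings. In *Proc. 41st ACM Symposium on Theory of Computing*.

[4] GINAT, D., SLEATOR, D. D. and TARJAN, R. E. (1989). A tight amortized bound for path reversal. *Inform. Process. Lett.* **31** 3–5.

[5] HOLLEY, R. (1971). Free energy in a Markovian model of a lattice spin system. *Comm. Math. Phys.* **23** 87–99.

[6] KLEINBERG, J. (2000). The small-world phenomenon: An algorithmic perspective. In *Proc. 32nd ACM Symposium on Theory of Computing*.

[7] MOGREN, O., SANDBERG, O., VERENDEL, V. and DUBHASHI, D. (2008). Adaptive dynamics of realistic small-world networks. arXiv:0804.1115.

[8] MOSER, R. A. (2009). A constructive proof of the Lovász local lemma. In *Proc. 41st ACM Symposium on Theory of Computing*.

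[9] PONOMARENKO, A. (2026). Greedy routing in a sequentially grown one-dimensional random graph. arXiv:2604.19733.

[10] SANDBERG, O. (2008). Neighbor selection and hitting probability in small-world graphs. *Ann. Appl. Probab.* **18**. arXiv:math/0702325.

[11] SANDBERG, O. and CLARKE, I. (2006). The evolution of navigable small-world networks. arXiv:cs/0607025.

[12] SLIVKINS, A. (2005). Distance estimation and object location via rings of neighbors. In *Proc. 24th ACM Symposium on Principles of Distributed Computing*.
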